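\documentclass[pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Existence and Location of the Low-temperature Dynamic Phase
Transition of a Spatially Extended Bistable System in an Oscillating Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that the two-dimensional kinetic Ising ferromagnet in
a square-wave field has a dynamic phase transition (DPT) when the
half-period $t_{1/2}$ is comparable to the metastable lifetime. Korniss,
Rikvold, and Novotny [Phys.\ Rev.\ E {\bf 66}, 056127 (2002)] argued that
its apparent first-order character at low temperatures is a finite-size
effect, and that in the infinite system the DPT survives at all nonzero
temperatures. To our knowledge, not even the existence of the ordered phase
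has been proved. Here we prove it, with the couplings and the Glauber
probabilities unchanged, after an arbitrarily weak breaking of spatial
inversion symmetry. It suffices to perform a small fraction of the updates
in ordered sweeps or, for field amplitudes $H<2J$, to give the field a small
phase gradient. In the first case, for $2J<H<4J$, we locate the DPT within
constant factors of the lifetime, uniformly as $T\to0$. This gives
$T_c=(8J-2H)/[3\ln t_{1/2}+{\cal O}(1)]$. For the unperturbed model with
$2J\le H<4J$ we prove that the low-temperature stochastic-resonance regime
lies inside the symmetric phase of the infinite system. For $H<2J$ we prove
that its dynamic order can last for a time doubly exponential in $1/T$.
Permanent order in the unperturbed model, and the order of the transition
inside the remaining window, are left open.
\end{abstract}

\maketitle

\section{Introduction}
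\label{sec:I}

A system with two equivalent ordered states lags behind any field that
tries to switch it, because the disfavored state survives until
fluctuations nucleate the favored one. When the field is periodic, this lag
can produce two kinds of long-time behavior. We describe them for a
ferromagnet with coupling $J$ at temperature $T$, in a field of amplitude
$H$ and half-period $t_{1/2}$. If $t_{1/2}$ is long compared with the
metastable lifetime, the magnetization reverses with the field and its
period average $Q$ vanishes. Otherwise the system may remain near one of
its two states forever, so that $Q\ne0$. The dynamic phase transition (DPT)
separates these symmetric and asymmetric phases.

The DPT was found in mean-field theory \cite{TOME90}, where it continues to
be studied \cite{XU26}. For short-range Ising models, simulations
\cite{SIDES98,KORN01,PARK13} and a Ginzburg-Landau analysis \cite{FUJI01}
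place it in the equilibrium Ising universality class. At low temperatures,
Acharyya \cite{ACHA99} observed a three-peaked distribution of $Q$ and a
negative fourth-order cumulant, and inferred a first-order transition and a
tricritical point. Korniss, Rikvold, and Novotny (KRN) \cite{KRN} traced
these signatures to stochastic resonance in systems too small to hold
several droplets. They concluded that the resonance disappears in the
infinite system, and that a continuous DPT should persist there down to
$T=0$.

This conclusion rests on nucleation theory and on finite simulations. We
know of no proof that a nearest-neighbor Ising ferromagnet on the square
lattice, driven by a slowly oscillating field, has an asymmetric phase at
any $T>0$. The periodic state is not known explicitly, so the Peierls
argument is unavailable. The main rigorous tool for order away from
equilibrium is Toom's theorem \cite{TOOM80,BENN85}. It has been carried to
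continuous time by coarse-graining \cite{GRAY99}, most recently by
Chakraborty and Lee \cite{CHAK26}, whose criterion is built on walls that
no noiseless update can push back. Periodic driving is also known to be
able to imitate Toom's rule, if one engineers a Hamiltonian with auxiliary
degrees of freedom \cite{MACH23,STAHL26}.

The purpose of this paper is to show that an ordinary oscillating field
supplies Toom's mechanism by itself once spatial inversion symmetry is
suitably broken, however weakly. We break it either through the order of
the updates or by letting the field travel as a wave. (Traveling fields
have been simulated in Refs.~\cite{WAVE}.) We obtain a true DPT in the
infinite system at arbitrarily low temperatures and, for strong fields, its
location up to constant factors. We also prove the finite-size statement of
KRN for their own model at strong fields. Our coarse-graining follows
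Refs.~\cite{GRAY99,CHAK26}. The new elements are the source of the erosion,
which is an imbalance between the forward and backward motion of a wall,
and estimates that remain valid up to the metastable lifetime.

Section~\ref{sec:MSD} describes the time scales and the mechanism.
Section~\ref{sec:RES} defines the model, states and proves the theorems,
and compares them with the picture of KRN. Section~\ref{sec:CON} gives our
conclusions. The estimates on walls and droplets are derived in
Appendices~\ref{app:weak}--\ref{app:fill}.

\section{Metastable decay and wall motion in infinite systems}
\label{sec:MSD}

The periodic response is controlled by the rate at which droplets appear
and by the way their walls move. This section describes both informally.
The proofs use only its definitions.

We set $k_{\rm B}=1$ and $\beta=1/T$, and define
\begin{equation}
\tau=e^{\beta\Delta/3},\qquad
\Delta=\begin{cases}2\min(H,2J-H), & 0<H<2J,\\ 8J-2H, & 2J\le H<4J.\end{cases}
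\label{tau}
\end{equation}
For $2J\le H<4J$ a single overturned spin is a critical droplet. The
nucleation rate per site is then of order $\tau^{-3}$, walls move at speeds
of order one, and $\tau$ is the multi-droplet lifetime of Ref.~\cite{KRN}
up to a constant factor. For $H<2J$ the lifetime is longer than $\tau$
\cite{DEHG97}. There $\tau$ is only the scale in space and time below which
the system evolves as it would at $T=0$.

If $t_{1/2}\ll\tau$, droplets that outlive a period are rare. In an
infinite system this is not enough for order. Such droplets occur in all
sizes, and they must be removed faster than they accumulate. Consider a
flat wall with the plus phase on the side $n\cdot y\ge0$, and suppose that
one period moves it to $n\cdot y=-D(n)$. Reversing all spins and shifting
time by $t_{1/2}$ gives $D(-n)=-D(n)$. Invariance under $y\to-y$ would give
$D(-n)=D(n)$, so that $D=0$ and only curvature could act. Without that
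invariance there may be three normals with
\begin{equation}
n_1+n_2+n_3=0,\qquad D(n_1)+D(n_2)+D(n_3)=g\,t_{1/2}>0 .
\label{erode}
\end{equation}
A triangular droplet of either sign then loses a fixed amount of linear
size in each period. This is Toom's erosion property; see
Ref.~\cite{PANCH26} for a discussion in terms of wall velocities.

For $H<2J$ and $T=0$, walls parallel to the axes do not move. Under random
updating a diagonal wall crosses one line $x_1+x_2={\rm const}$ in two time
units. Let the field be delayed by a time $\kappa$ from each such line to
the next. A wall that moves with the wave sees the half-period stretched,
and a wall that moves against it sees the half-period shortened. This
Doppler effect gives
\begin{equation}
g=\frac1{2-\kappa}-\frac1{2+\kappa}.
\label{gW}
\end{equation}
Alternatively, keep the field uniform and spend a fraction $\lambda$ of the
time updating the three sublattices $x_1+x_2 \bmod 3$ in cyclic order. In
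one such sweep the wall crosses $3$ lines in one direction and $3/2$ in the
other, so that
\begin{equation}
g=3\lambda/2 .
\label{gS}
\end{equation}
For $2J<H<4J$ all walls move. The contribution of the random updates
cancels over a period, and the sweeps again give Eq.~(\ref{gS}), with the
triangle inverted.

\section{Rigorous results and finite-size effects}
\label{sec:RES}

From here on we write $t=t_{1/2}$ and denote time by $s$. The spins
$\sigma_x=\pm1$ occupy $\mathbb Z^2$. We put $|x|=\max(|x_1|,|x_2|)$,
$|x|_1=|x_1|+|x_2|$, and $d(x)=x_1+x_2$. The {\em phase\/} of site $x$ at
time $s$ is $s-\kappa d(x)$. The field $H(x,s)$ equals $+H$ when the phase
lies in $(0,t]$ modulo $2t$, and $-H$ otherwise. Each update carries an
independent {\em mark\/} $U$, uniform on $[0,1]$, and sets $\sigma_x=+1$ if
and only if
\begin{equation}
U\le\pi\Big(J\sum_{y:\,|y-x|_1=1}\sigma_y+H(x,s)\Big),\qquad
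\pi(e)=\frac1{1+\exp(-2\beta e)} .
\label{glauber}
\end{equation}
These are the Glauber probabilities. We consider three dynamics.
\begin{itemize}
\item[$R$:] The field is uniform ($\kappa=0$), and the sites are updated by
independent Poisson clocks of rate one. This is the model of KRN, with
random site selection written in continuous time.
\item[$S_\lambda$:] As $R$, except that the first $\lfloor\lambda t\rfloor$
time units of each half-period are sweeps, where $0<\lambda\le1$. In a
sweep the sites with $d(x)\equiv j \pmod 3$ are updated after a fraction
$j/3$ of the time unit, for $j=1,2,3$.
\item[$W_\kappa$:] As $R$, except that $0<\kappa\le\kappa_0$, with
$\kappa_0$ fixed below.
\end{itemize}
All three are invariant under spin reversal combined with a time shift by
$t$, and $R$ is the limit $\lambda\to0$ or $\kappa\to0$ of the other two.

Processes driven by the same updates preserve their sitewise order. Hence
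the process that is held at $+1$ until time $s_0$ decreases to a limit
$\sigma^+$ as $s_0\to-\infty$. We define $\sigma^-$ likewise. Every
periodic state lies between these two. The order parameter of the infinite
system is
\begin{equation}
Q_\infty=\inf_x\frac1{2t}\int_0^{2t}\langle\sigma_x^+(s)\rangle\,ds .
\end{equation}
The phase is asymmetric if $Q_\infty>0$, and symmetric if
$\sigma^+=\sigma^-$ almost surely.

A {\em causal path\/} is a nearest-neighbor path $y_0,\dots,y_r$ whose
sites $y_1,\dots,y_r$ are updated at increasing times. Differences between
two processes spread only along causal paths. A time interval of length
$u\ge1$ contains at most $3u+1$ sweep instants. The expected number of
$r$-step causal paths in it that end at a given site is therefore at most
\begin{equation}
4^r(4u+1)^r/r!\le e^{-r}\qquad\text{for } r\ge Vu,\quad V=150 .
\label{cone}
\end{equation}
We take $\kappa_0=1/(100V)$. Positive constants $c$ and $C$ may change from
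line to line. Unless stated otherwise they do not depend on $T$, $t$, or
the system size.

\subsection{Asymmetric phase}
\label{sec:asym}

\begin{theorem}
\label{th:order}
Consider $S_\lambda$ with $0<H<4J$, $H\ne2J$, or $W_\kappa$ with $0<H<2J$.
For every $\eta>0$ there are $t_0$ and $c>0$, depending only on $\eta$,
$H/J$, and $\lambda$ or $\kappa$, such that
\[
Q_\infty\ge1-\eta\qquad\text{whenever}\quad t_0\le t\le c\tau .
\]
\end{theorem}

We first make Eq.~(\ref{erode}) precise. Divide the period into
{\em stages}, the maximal phase intervals $(a,a+u]$ on which the field and
the mode of updating are constant. There are at most four. Call a site
{\em set at $a$} if its spin is $+1$ whenever its phase lies in $[a-1,a]$.
To each stage we assign an advance $w(n)$ for three normals, as follows.

For $H<2J$ take $n_1=(-1,-1)$, $n_2=(1,0)$, $n_3=(0,1)$. Put
$w(n_2)=w(n_3)=0$, and
\begin{equation}
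w(n_1)=\pm u/\theta_\pm\quad\text{in the field }\pm H .
\label{wweak}
\end{equation}
Here $\theta_\pm=2\mp\kappa$ for Poisson updating, and
$(\theta_+,\theta_-)=(1/3,2/3)$ for sweeps.

For $H>2J$ take $n_1=(1,1)$, $n_2=(-1,0)$, $n_3=(0,-1)$, and put
\begin{equation}
w(n)=\pm u\,h(\mp n)\quad\text{in the field }\pm H,\qquad
h(n)=\max_{z\in B}n\cdot z .
\label{wstrong}
\end{equation}
Here $B$ is the asymptotic shape reached by causal paths per unit time
(Appendix~\ref{app:strong}). For Poisson updating $B=-B$. For sweeps $B$
has the vertices $(3,0)$, $(0,3)$, $(-3/2,0)$, $(0,-3/2)$, so that
$h(-n_j)-h(n_j)=-3/2,\,3/2,\,3/2$ for $j=1,2,3$.

In every case the sum of $w(n_j)$ over stages and over $j$ is
$gt+{\cal O}(1)$, with $g$ given by Eq.~(\ref{gW}) or (\ref{gS}). Let
$\Lambda=\{|y|\le15Vt\}$ and $I=[-t,3t]$.

\begin{lemma}
\label{lem:stage}
In the setting of Theorem~\ref{th:order}, for every $\gamma\in(0,1)$ there
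is an event $G$, determined by the updates in $\Lambda\times I$, with
$P(G)\ge1-C(t/\tau)^3-o(1)$. The last term vanishes as $t\to\infty$,
uniformly for sufficiently low $T$. On $G$ the following hold.

(i) Let $(a,a+u]\subset(0,2t]$ be a stage, $|x|\le12Vt$, and
$j\in\{1,2,3\}$. If all $y$ with $|y-x|\le3Vt$ and
$n_j\cdot(y-x)\ge w(n_j)-\gamma t$ are set at $a$, then $x$ is set at
$a+u$.

(ii) If all of $\Lambda$ is set at $0$, then $\sigma_0=+1$ throughout
$[0,2t]$.
\end{lemma}

\begin{proof}
Call a mark {\em faulty\/} if it lies within $e^{-\beta\Delta}=\tau^{-3}$
of $0$ or $1$. We require in $G$ that $\Lambda\times I$ contain no faulty
mark, and no causal path that covers a distance $3Vt$ in a time $2t$. By
Eq.~(\ref{cone}) this fails with probability at most $C(t/\tau)^3+o(1)$.

Since $4J-H\ge\Delta/2$, an update without a faulty mark gives $-1$ only if
some neighbor is $-1$. A minus spin can thus be traced backward along a
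causal path of minus spins. A path traced from the origin cannot leave
$\Lambda$ during $I$. Its phase jumps by at most $\kappa<1$ per step, so it
visits $[-1,0]$. This proves (ii). Part (i) is proved in
Appendices~\ref{app:weak} and~\ref{app:strong}, which add to $G$ conditions
that fail with probability $o(1)$.
\end{proof}

The lemma holds equally around any site and for any period. It also holds
for a process held at $+1$ until time $s_0$, since extra plus spins only
help in each argument.

We use Toom's theorem \cite{TOOM80} in the following form. Let
$A_1,A_2,A_3\subset\mathbb Z^2$ be finite nonempty sets whose convex hulls
have no common point. Let $E\subset\mathbb Z^2\times\mathbb Z$ be a random
set with $P(F\subset E)\le\epsilon^{|F|}$ for all finite $F$. Suppose that
all points of some initial layer are {\em good}. Suppose also that
$(k,m+1)$ is good whenever $(k,m)\notin E$ and, for some $j$, all of
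$(k+A_j)\times\{m\}$ is good. Then the probability that a given later point
is not good tends to zero with $\epsilon$, uniformly in the point.

\begin{proof}[Proof of Theorem~\ref{th:order}]
Take $\gamma=g/30$, and let $a_jt$ be the sum of $w(n_j)-\gamma t$ over the
stages. For large $t$ we have $\sum_ja_j\ge g/2$. Apply
Lemma~\ref{lem:stage}(i) to the stages in turn. On $G$, a site with
$|x|\le t$ is set at $2t$ if, for some $j$, all $y\in\Lambda$ with
$n_j\cdot(y-x)\ge a_jt$ are set at $0$.

Let $b=\lfloor gt/20\rfloor$, and call $(k,m)$ good if the whole block
$bk+[0,b)^2$ is set at $2mt$. Let $A_j$ index the blocks that meet
$\{y\in\Lambda:n_j\cdot y\ge a_jt-|n_j|_1b\}$. Let $E$ consist of those
$(k,m)$ for which the event $G$ around $bk$ in period $m$ fails. The rule
required by Toom's theorem then holds. Every $k\in A_j$ satisfies
$b\,n_j\cdot k\ge a_jt-2|n_j|_1b$. A common point of the three convex hulls
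would give, on summing over $j$,
\[
0\ge gt/2-8b>0 ,
\]
so there is none. The $A_j$ lie in a box whose size depends only on $g$.
Only finitely many triples therefore occur as $t$ varies, and Toom's bound
is uniform in $t$.

Each event $G$ shares updates with fewer than $K$ others, where $K$ depends
only on $g$. Hence $P(F\subset E)\le[1-P(G)]^{|F|/K}$. We can make
$\epsilon$ as small as we wish by taking $c$ small and $t_0$ large. The
inequality $t_0\le c\tau$ then also makes $T$ as low as
Lemma~\ref{lem:stage} requires.

Hold the process at $+1$ until $s_0$. The blocks that can affect $(k,m)$
from $i$ periods earlier lie within a distance $16Vti$ of it. They are
inspected at times at most ${\rm const}-(2-32\kappa V)ti$. For large $i$
these times precede $s_0$, so all those blocks are good, and they serve as
the initial layer. Thus each $(k,m)$ is good with probability arbitrarily
close to one, uniformly in $s_0$. A bounded number of blocks covers
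$\Lambda$. By Lemma~\ref{lem:stage}(ii), any given spin is therefore $+1$
throughout a period with probability at least $1-\eta/2$. Let
$s_0\to-\infty$.
\end{proof}

For the dynamics $R$ we have $g=0$, and this proof does not apply. The
following weaker statement is proved in Appendix~\ref{app:life}.

\begin{theorem}
\label{th:life}
Consider $R$ with $0<H<2J$, started from all plus spins at $s=0$. There are
absolute constants $t_0$ and $C$ such that, if $t_0\le t\le\tau$, then
\[
P(\sigma_x(s)=-1)\le C/t\qquad\text{for all } 0\le s\le\exp(\sqrt t/20).
\]
\end{theorem}

For $t=\tau$ this time is doubly exponential in $1/T$.

\subsection{Symmetric phase}
\label{sec:sym}

\begin{theorem}
\label{th:sym}
The phase is symmetric, and the initial state is forgotten exponentially
fast, in each of the following cases.

(a) Any of the three dynamics, with $2J\le H<4J$, $T\le T_0(H)$, and
$t\ge C\tau$. Here $C$ is an absolute constant, and the relaxation time is
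${\cal O}(\tau)$.

(b) Any of the dynamics except $S_1$, with any $H,T>0$ and all sufficiently
large $t$.

(c) The dynamics $R$, with $H\ge2J$, any $T>0$, and all sufficiently small
$t$.
\end{theorem}

\begin{proof}
We use a finite-size criterion of the Aizenman-Holley type \cite{AIZE87}.
Fix an integer $t'$. Divide space into blocks of side $t'$ and time into
slabs of length $4t'$. Let ${\cal A}_k$ be the event that the processes
started from all plus and from all minus at the beginning of a slab differ
in block $k$ at its end. Let ${\cal C}_{jk}$ be the event that a causal
path, possibly empty, leads from block $j$ to block $k$ within the slab.

Let $\rho_m$ be the largest probability that two given processes differ in
a block after $m$ slabs. A difference in block $k$ requires an earlier
difference in some block $j$, together with ${\cal A}_k\cap{\cal C}_{jk}$.
The latter event is independent of the past. If
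$P({\cal A}_k)\le\epsilon_0$ for all blocks and slabs, then
\[
\rho_{m+1}\le\rho_m\sup_k\sum_j\min\{\epsilon_0,P({\cal C}_{jk})\}.
\]
By Eq.~(\ref{cone}), $P({\cal C}_{jk})\le e^{1-|j-k|}$ for $|j-k|\ge5V$.
The sum is thus at most $1/2$ for a suitable absolute $\epsilon_0>0$. Any
two processes then differ at a given site after a time $s$ with probability
at most
\begin{equation}
2^{-\lfloor s/4t'\rfloor}.
\label{forget}
\end{equation}
It remains to choose $t'$ so that $P({\cal A}_k)\le\epsilon_0$.

(a) Take $t'=\lceil C_1\tau\rceil$ and $t\ge4t'$. Within a distance $7Vt'$
of the center of the block, the phase deviates from its central value by at
most $0.14t'$. The slab therefore contains an interval of length $t'$ in
which the field and the mode of updating are constant on this region. By
Appendix~\ref{app:fill}, for large $C_1$ and low $T$, both processes are
aligned with the field within a distance $5Vt'$ at the end of that
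interval, with probability at least $1-\epsilon_0/2$. By Eq.~(\ref{cone}),
a difference returns to the block before the slab ends with probability
less than $\epsilon_0/2$.

(b) Take $t'=\lceil t\rceil$. The slab contains an interval of length at
least $(1-\lambda)t/2$, with $\lambda=0$ for $R$ and $W_\kappa$, in which
the updating is Poisson and the field is constant on the same region. In a
static nonzero field, the two extremal processes differ at a given site
with a probability that decays exponentially in time \cite{STATIC}. A union
bound over ${\cal O}(t^2)$ sites and Eq.~(\ref{cone}) give
$P({\cal A}_k)\to0$ as $t\to\infty$.

(c) Let $t\to0$ at fixed $t'$. By Eq.~(\ref{cone}) and the Trotter formula,
one-spin averages converge to those of a time-independent dynamics. In it,
an updated spin whose neighbors sum to $S$ has the mean
\[
f(S)=\tfrac12[\tanh\beta(JS+H)+\tanh\beta(JS-H)]
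=\alpha_1\sum\sigma_y+\alpha_3\sum\sigma_y\sigma_{y'}\sigma_{y''}.
\]
The sums run over the four neighbors and the four triples of neighbors. We
have $4(\alpha_1+\alpha_3)=f(4)$ and $4(\alpha_1-\alpha_3)=2f(2)$, so
\[
\rho\equiv4|\alpha_1|+4|\alpha_3|=\max\{f(4),2f(2)\}.
\]
For $H\ge2J$ we have $2f(2)\le\tanh\beta(2J+H)$, and hence $\rho<1$.

We now use the standard duality for spin products \cite{HOLL79}. Read
backward in time, an update replaces one factor of a product by one of the
eight signed monomials, each with probability $|\alpha_1|$ or $|\alpha_3|$,
or by zero with probability $1-\rho$. An odd product remains odd, so it is
never empty, and it is set to zero at a rate of at least $1-\rho$. Hence
$|\langle\sigma_x(s)\rangle|\le e^{-(1-\rho)s}$ for every initial state.
Two ordered processes differ at $x$ with probability equal to half the
difference of their means. Thus
$\limsup_{t\to0}P({\cal A}_k)\le t'^2e^{-4(1-\rho)t'}$, which is less than
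$\epsilon_0$ for large $t'$.
\end{proof}

On an $L\times L$ torus, let $Q$ be the magnetization per site averaged
over one period of the periodic state, and let
$U_L=1-\langle Q^4\rangle/(3\langle Q^2\rangle^2)$.

\begin{corollary}
\label{cor:size}
Consider $R$ under the conditions of Theorem~\ref{th:sym}(a). For
$L\ge C\tau$,
\begin{equation}
\langle Q^2\rangle\le C\,\frac{\tau^3}{L^2t},
\label{var}
\end{equation}
and $U_L={\cal O}(L^{-2})$ as $L\to\infty$ at fixed $T$, $H$, and $t$.
\end{corollary}

\begin{proof}
The proof of Eq.~(\ref{forget}) is local and applies on the torus.
Uniqueness and symmetry give $\langle Q\rangle=0$. By Eqs.~(\ref{cone}) and
(\ref{forget}), $\sigma_x(s)$ equals a function of the updates within a
distance $Vr$ of $x$ during $[s-r,s]$, except with probability
$Ce^{-cr/\tau}$. The joint cumulant of two or four spins with space-time
diameter $D$ is therefore at most $Ce^{-cD/\tau}$ in absolute value.
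Summation gives Eq.~(\ref{var}), and shows that the fourth cumulant of $Q$
is ${\cal O}(L^{-6})$.

The updates at different sites are independent, so
$\langle Q^2\rangle\ge\sum_x{\rm Var}\langle Q\,|\,\text{updates at }x\rangle$.
With positive probability $x$ is updated exactly once in the period, and in
its first half. Move that mark from above $\pi(4J+H)$ to below
$\pi(-4J-H)$. This lowers no spin and raises $Q$ by at least $L^{-2}$. Each
term of the sum is thus at least $c'L^{-4}$, with $c'>0$ independent of
$L$. Hence $\langle Q^2\rangle\ge c'L^{-2}$ and $U_L={\cal O}(L^{-2})$.
\end{proof}

\subsection{Comparison}
\label{sec:comp}

For $S_\lambda$ with any $\lambda>0$ and $2J<H<4J$,
Theorems~\ref{th:order} and~\ref{th:sym}(a) match. At all sufficiently low
temperatures the infinite system has a DPT. Every transition with
$t\ge t_0$ between the two phases lies in a window $c\le t/\tau\le C$ that
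does not depend on $T$. If, as in Ref.~\cite{KRN}, one varies $T$ at a
fixed large half-period, the low-temperature transition occurs at
\begin{equation}
T_c=\frac{8J-2H}{3\ln t_{1/2}+{\cal O}(1)} .
\label{Tc}
\end{equation}
For $H<2J$, Theorems~\ref{th:order} and~\ref{th:sym}(b) give a DPT at all
sufficiently low temperatures, both for $W_\kappa$ and for $S_\lambda$ with
$\lambda<1$. In this range our bounds on its position do not match.

KRN derive the three-peaked distribution of $Q$ when the nucleation time of
the whole system, of order $\tau^3/L^2$ for $H\ge2J$, is comparable to $t$,
while the growth time, of order $L$, is much shorter. These conditions give
$t/\tau\sim(t/L)^{2/3}\gg1$. At low temperatures such parameters lie in the
region of Theorem~\ref{th:sym}(a), where the infinite system has a single
periodic state and hence no coexistence of phases. By
Corollary~\ref{cor:size}, the weight of the side peaks and the cumulant
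both vanish at least as fast as $L^{-2}$. This statement concerns the
unperturbed model, and it includes the amplitudes $H=2J$ and $3J$ used by
KRN. At those amplitudes Theorem~\ref{th:sym}(c) also corrects the usual
picture: an asymmetric phase of $R$ cannot extend to arbitrarily high
frequencies at any fixed $T>0$.

The proof that the plus cycle is stable never uses the equality of the two
field amplitudes. Both limit cycles therefore survive a constant bias
$H_b$, provided that $H\pm H_b$ lie in the same interval, $(0,2J)$ or
$(2J,4J)$, and $\tau$ is replaced by the smaller of its two values. For
$R$, in contrast, simulations indicate that a bias acts as a field
conjugate to $Q$ \cite{ROBB07}. The limit $\lambda,\kappa\to0$ is thus
expected to be singular, and our constants $c$ and $t_0$ do degenerate in
it.

\section{Summary and conclusion}
\label{sec:CON}

We have proved that the nearest-neighbor kinetic Ising ferromagnet in a
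square-wave field has a DPT in the infinite-system limit, at arbitrarily
low temperatures, for dynamics arbitrarily close to that of KRN. A small
imbalance between the forward and backward motion of domain walls removes
droplets of either sign. For strong fields and any admixture of ordered
sweeps, the transition lies within constant factors of the multi-droplet
lifetime. For the unperturbed model we proved that stochastic resonance is
a finite-size effect at strong fields, and that dynamic order is extremely
long-lived at weak fields.

Several parts of the picture of KRN remain unproved. We have not obtained
permanent order at $\lambda=\kappa=0$, where only curvature removes large
droplets. Theorem~\ref{th:order} also omits $H=2J$, and the traveling wave
with $H>2J$. Finally, our results confine any discontinuous low-temperature
transition in the setting of Eq.~(\ref{Tc}) to the window
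$c\le t/\tau\le C$, but they do not show that $Q_\infty$ is continuous
inside it.

\appendix

\section{Wall displacement for $H<2J$}
\label{app:weak}

Every local field has absolute value at least $\Delta/2$. On $G$ an updated
spin therefore takes the sign of its local field. It becomes $+1$ if and
only if it has at least two plus neighbors in the field $+H$, or at least
three in the field $-H$.

Fix a stage, a site $x$, and a half-plane $\Pi$ as in
Lemma~\ref{lem:stage}(i). Let $\Gamma=\{|y-x|\le3Vt\}$. Define a process
$\zeta$ that starts with $+1$ on $\Pi$ and $-1$ elsewhere, and executes
only the updates in $\Gamma$ at phases greater than $a$. Let $\xi$ be the
same process with all spins outside $\Gamma$ held at $-1$.

An executed update sees its neighbors at phases greater than
$a-\kappa>a-1$. Since $\Pi\cap\Gamma$ is set at $a$, induction over the
updates gives $\sigma_y\ge\xi_y$ whenever the phase of $y$ is at least
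$a-1$. Less than $2t$ elapses between the first executed update and phase
$a+u$ at $x$, so on $G$ we have $\xi_x=\zeta_x$ until then. It is thus
enough to show that $x$ is set at $a+u$ in $\zeta$.

For $n_2$ and $n_3$ this is immediate, since $x\in\Pi$ and every site of
$\Pi$ has at least three neighbors in $\Pi$.

For $n_1$ we have $\Pi=\{d\le d_0\}$, with
$d_0=\lfloor d(x)-w(n_1)+\gamma t\rfloor$. Let $e_1,e_2$ be the unit
vectors. The plus set of $\zeta$ is a staircase: with $y$ it contains
$y-e_1$ and $y-e_2$. In such a configuration only two moves are possible,
and both preserve the staircase property. A minus spin at $y$ flips when it
is updated in the field $+H$ with $y-e_1$ and $y-e_2$ both plus. A plus
spin flips when it is updated in the field $-H$ with $y+e_1$ and $y+e_2$
both minus.

These moves define corner growth. Start from the line $d=d_0$ at a fixed
time, and add each site at its first update after both of its predecessors
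have been added. For Poisson clocks, the time needed to reach a site $m$
lines away is a line-to-point last-passage time with unit exponential
weights. By the limit law and the large-deviation bounds for these times
\cite{LPP}, it lies within $\gamma t/20$ of $2m$, except with probability
$e^{-ct}$, uniformly in $m\le4t$. For sweeps it equals $m/3+{\cal O}(1)$
toward increasing $d$, and $2m/3+{\cal O}(1)$ toward decreasing $d$. In
either case the {\em phase\/} elapsed is
\begin{equation}
\theta_\pm m+\text{error},\qquad|\text{error}|\le\gamma t/20,
\label{lpp}
\end{equation}
with the upper sign for increasing $d$. We add to $G$ the consequences of
Eq.~(\ref{lpp}) used below. There are polynomially many of them, and they
involve only updates in $\Lambda\times I$.

{\em Field $+H$.} Put $m=d(x)-d_0\le u/\theta_+-\gamma t+1$. No plus spin
of $\zeta$ flips before its phase exceeds $a+u$, which settles the case
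$m\le0$. If $m>0$, start corner growth toward increasing $d$ when the line
$d=d_0$ has phase $a+\gamma t/10$. Since $\theta_+\ge1/3$,
Eq.~(\ref{lpp}) shows that $x$ and all its ancestors outside $\Pi$ are
added at phases in $(a,a+u-1)$. When one of them is added, its two
predecessors have phases below $a+u$, so by induction they are plus in
$\zeta$. The added site then becomes plus too. Hence $x$ is plus during
$[a+u-1,a+u]$.

{\em Field $-H$.} Put $m=d_0-d(x)\ge u/\theta_-+\gamma t-1$. A site on the
line $d=d_0$ cannot turn minus before phase $a$. A site with $d<d_0$ can
first do so only at an update after both $y+e_1$ and $y+e_2$ have done so.
Thus $x$ stays plus until it is reached by corner growth toward decreasing
$d$, started at phase $a$. By Eq.~(\ref{lpp}) this does not happen by phase
$a+u$, because $\theta_-m-\gamma t/20>u$.

\section{Wall displacement for $2J<H<4J$}
\label{app:strong}

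Here $\kappa=0$, so phase and time coincide. For a fixed mode of updating,
let ${\cal T}(z)$ be the least time in which a causal path leads from $0$
to $z$. For Poisson clocks this is the Eden model. By Richardson's shape
theorem \cite{RICH73} there is a norm $\mu$ such that, for all fixed
$\delta,r>0$,
\begin{equation}
P\big(|{\cal T}(z)-\mu(z)|\le\delta t\text{ for all }|z|\le rt\big)\to1
\qquad(t\to\infty).
\label{shape}
\end{equation}
For sweeps, a step that increases $d$ takes a time $1/3$, and a step that
decreases it takes $2/3$. Equation~(\ref{shape}) then holds with the
asymmetric function $\mu(z)=|z|_1/2-d(z)/6$. In both cases $B=\{\mu\le1\}$,
and $B\subset\{|z|\le V\}$ by Eq.~(\ref{cone}). Below, $\delta$ is a
sufficiently small multiple of $\gamma$, and $n=n_j$.

{\em Field $-H$.} We add to $G$ the condition that every causal path in
$\Lambda$ during the stage, from any $y$ to any $x$, satisfies
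\begin{equation}
\mu(x-y)\le u+C\delta t .
\label{outer}
\end{equation}
To bound its probability, precede the stage by auxiliary updates of the
same mode for a time $C'\delta t$. Apply Eq.~(\ref{shape}), from the start
of this extension, at the boundedly many points of a grid of spacing
$\delta t$ in $\Lambda$. For suitable $C'$, the grid point $y^*$ nearest to
$y$ reaches $y$ before the stage begins. It then reaches $x$ before the
stage ends. Hence $\mu(x-y^*)\le u+(C'+1)\delta t$, which gives
Eq.~(\ref{outer}) with probability $1-o(1)$.

Suppose that $x$ is minus at some time in $[a,a+u]$. Trace this spin back
to a site $y$ that is minus at time $a$. Then $|y-x|\le3Vt$, and
Eq.~(\ref{outer}) gives
\[
n\cdot(y-x)\ge-(u+C\delta t)h(n)\ge w(n)-\gamma t .
\]
So $y$ is set at $a$, a contradiction. As $x$ itself is set at $a$, it is
also set at $a+u$.

{\em Field $+H$.} A spin with two plus neighbors has a local field of at
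least $H>\Delta/2$. On $G$, a $2\times2$ plaquette of plus spins therefore
persists to the end of the stage.

Choose $z\in B$ with $n\cdot z=-h(-n)$. Put $u'=\max(u-2\delta t,0)$, and
let $y_0$ be a lattice point nearest to $x-(1-2\delta)u'z$. For small
$\delta$ and large $t$ the plaquette at $y_0$ lies in the given half-plane,
so it is set at $a$. If $u'=0$ we are done. Otherwise fix a large integer
$\ell$ and put $N=\lceil u'/\ell\rceil$. Choose lattice points
$y_0,\dots,y_N=x$ that are equally spaced up to rounding.

Divide the stage into slots of length $\ell$, and in each slot try to
advance from the current $y_k$ to $y_{k+1}$. The trial succeeds if two
things happen during the slot within a distance $V\ell$ of $y_k$. Causal
paths lead from $y_k$ to all four sites of the plaquette at $y_{k+1}$, and
all marks are at most $\pi(H-2J)$. In that case every updated spin with a
plus neighbor becomes plus. The plus cluster of $y_k$ then loses no site,
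and it grows to include the new plaquette. After a failure we try again
from the plaquette at $y_k$, which is still plus.

Choose $\ell$ large, using Eqs.~(\ref{cone}) and (\ref{shape}), and then
$T$ low, using $\pi(H-2J)\to1$. Each trial then fails with conditional
probability at most $\delta/2$. More than $\delta t/\ell$ failures occur
during the stage with probability at most $e^{-ct}$. We add to $G$ the
condition that this happens for no $x$. The plaquette at $x$ is then plus
after a time of at most $u'+\ell+\delta t<u-1$, and it remains so.

\section{Lifetime of dynamic order under random updating}
\label{app:life}

Put $m=\lfloor\sqrt t/5\rfloor$ and $N=\exp(\sqrt t/20)$. By
Eq.~(\ref{cone}) we may hold all spins farther than $2VN$ from $x$ at $+1$,
with negligible error. Divide each positive half-period into $m+1$ equal
slots. For large $t$ each has length at least $20m$. We impose two
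conditions on this space-time region.

First, no square of side $4m$ receives more than $m$ faulty marks in two
consecutive periods. Their mean number is at most $128m^2t\tau^{-3}\le1$,
so each instance fails with probability at most $1/m!\le e^{-m}$.

Second, in every slot, corner growth from the lower left corner fills every
square of side $2m$. There are at most $2^{4m}$ directed paths, each with
at most $4m$ sites. A unit exponential variable $X$ has
$\langle e^{X/2}\rangle=2$. Each instance thus fails with probability at
most $2^{8m}e^{-10m}\le e^{-m}$. Both conditions hold everywhere, except
with probability $CmN^3e^{-m}\le C/t$.

For a set $M$, let $[M]$ be its closure under the rule that adds any site
with two neighbors in the set. We use the rectangle construction of
Aizenman and Lebowitz \cite{AIZE88}. The set $[M]$ is a union of mutually
nonadjacent rectangles. It is built from single sites by successive
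mergers, under which width plus height is subadditive. If this quantity
ever exceeds $2m$, the first rectangle for which it does so fits in a
square of side $4m$ and contains more than $m$ points of $M$. Let $M_k$ be
the set of sites with faulty marks in period $k$, with $M_{-1}$ empty. By
the first condition, all rectangles of $[M_{k-1}\cup M_k]$ have sides at
most $2m$.

We claim that at the start of period $k$ all minus spins lie in
$[M_{k-1}]$. This holds for $k=0$; assume it for $k$. An update without a
faulty mark gives $-1$ only next to at least two minus spins. During period
$k$ the minus spins therefore stay in $[M_{k-1}\cup M_k]$, and each
rectangle of this set stays surrounded by plus spins. The rectangle
receives no faulty mark in at least one of the $m+1$ slots. In that slot
two plus neighbors suffice to make a spin plus, so corner growth turns the
whole rectangle plus. Any later minus spin in it belongs to $[M_k]$. This
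proves the claim for $k+1$.

Consequently $\sigma_x(s)=-1$ requires a faulty mark within a distance $2m$
of $x$, in the current or the previous period. This has probability at most
$Cm^2t\tau^{-3}\le C/t$, which proves Theorem~\ref{th:life}.

\section{Complete reversal in the multi-droplet regime}
\label{app:fill}

Let $2J\le H<4J$ and $t'=\lceil C_1\tau\rceil$. Suppose that the field is
$+H$, and that the mode of updating is fixed, on $\{|y|\le7Vt'\}$ for a
time $t'$. We show that with probability arbitrarily close to one all spins
in $\{|y|\le5Vt'\}$ end up plus, for every initial state. We first take
$C_1$ large and then $T$ low. The case $-H$ follows by symmetry.

{\em Persistence.} A mark exceeds $\pi(H)$ with probability at most
$e^{-2\beta H}\le\tau^{-3}$. It exceeds $\pi(H+2J)$ with probability at
most $\tau^{-3}e^{-4\beta J}$. We require that no mark of the second kind
occur, and that no $3\times3$ square receive two marks of the first kind.
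This fails with probability at most
\[
Ct'^3\tau^{-3}e^{-4\beta J}+Ct'^2(t'\tau^{-3})^2,
\]
which vanishes as $T\to0$ at fixed $C_1$. A $3\times3$ square that is once
entirely plus can then lose only one corner, because each of its other
eight sites keeps two plus neighbors. In particular, its center and the
neighbors of its center stay plus.

{\em Growth.} A trial at $y$ lasts eight time units. It succeeds if every
site of the $5\times5$ square centered at $y$ is updated in each unit, and
all marks there are at most $1/2$. This has probability at least some
absolute $c_0>0$. Since $\pi(H-2J)\ge1/2$, a successful trial turns the
whole square plus if it initially contains two adjacent plus spins. It thus
moves a persistent $3\times3$ square by one step in any desired direction.
Repeated trials cover any prescribed path of at most $c_0t'/50$ steps in a
time $t'/2$, except with probability $e^{-ct'}$.

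{\em Nucleation.} A seed at $y$ is a successful trial preceded by two time
units in which three things happen. The site $y$ receives a mark below
$\pi(H-4J)$, a neighbor is updated before $y$ is updated again, and all
marks in the $5\times5$ square are at most $1/2$. A seed turns the square
plus for every initial state. Its probability is at least $c\tau^{-3}$,
since $\pi(H-4J)\ge\tau^{-3}/2$.

Tile $\{|y|\le5Vt'\}$ with a bounded number of cells of side about
$c_0t'/100$. During the first half of the interval each cell contains
$ct'^3$ independent opportunities for a seed. All cells therefore contain a
seed, except with probability $C\exp(-cC_1^3)$. During the second half,
growth leads from the first seed of each cell to every site of that cell,
except with probability $Ct'^2e^{-ct'}$. By persistence, all these sites
are plus at the end of the interval.

\end{document}
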